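\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Giant Conductance Oscillations in Andreev Interferometers with Imperfect Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero-temperature conductance of an Andreev interferometer that is coupled to normal reservoirs through barriers of low transparency $\Gamma$. The giant conductance peak at phase difference $\phi=\pi$ has been thought to require that the amplitude of normal reflection at the superconducting mirrors be no larger than $\Gamma$. We show that a chaotic or smoothly disordered sample in the semiclassical limit is free of this restriction. All sequences of normal and Andreev reflections are summed exactly. To within the tunnel conductance of the barriers, the peak conductance is $4e^2/h$ times the number of domain walls in a random-field Ising chain defined by the classical trajectories. For two identical mirrors that are hit in random order, each with $N_S$ modes of any transparency $0<D<1$, the oscillation amplitude is asymptotically $(2e^2/h)N_S[\ln(1-D)/\ln\Gamma]^2$. Earlier theories give an amplitude of order $\Gamma$ or less. We also find the crossover function for slightly different mirrors, and a power law with a continuously varying exponent for strongly different ones.
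\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An electron that is Andreev reflected at a normal-metal--superconductor (N-S) boundary returns as a hole which carries the phase of the condensate \cite{Andreev}. The conductance of a normal sample in contact with two superconducting ``mirrors'' therefore oscillates with their phase difference $\phi$. The oscillations are especially pronounced when barriers of low transparency $\Gamma$ separate the sample from the normal reservoirs. A macroscopic number of Andreev levels then reaches the Fermi energy at $\phi=\pi$, and the conductance can exceed the tunnel conductance $G_T\propto\Gamma$ of the barriers by a factor of order $1/\Gamma$ \cite{KZSJ}.

A real N-S boundary also reflects electrons normally, and the subject of this paper is how much of the giant effect remains when it does. We first review what is known and state our result. We then explain the result qualitatively in terms of classical trajectories.

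\subsection{Giant oscillations and normal reflection}

Blom, Kadigrobov, Zagoskin, Shekhter and Jonson \cite{Blom} analysed a ballistic sample with $N_\perp$ modes and two identical mirrors of normal reflection amplitude $r_N$. They estimated the peak conductance as
\begin{equation}
G_{\max}\approx G_0N_\perp\frac{\Gamma}{\sqrt{r_N^2+\Gamma^2/4}},\qquad G_0=\frac{2e^2}{h}.
\label{blom}
\end{equation}
The full amplitude thus requires $r_N\lesssim\Gamma$. At fixed $r_N$ the peak falls linearly with $\Gamma$, and a difference between the mirrors reduces it further by opening a gap. The same authors argued from a sum over Feynman paths that the giant effect persists in a diffusive sample with semiclassical scatterers and ideal mirrors.

Kadigrobov, Gorelik, Shekhter and Jonson \cite{KGSJ} added normal reflection to this picture. They observed that at the Fermi energy the problem becomes one-dimensional, with Andreev reflection acting as backscattering along a single specular trajectory. We use this reduction below. They assumed $r_N\ll1$, omitted successive reflections at the same mirror, and obtained a conductance proportional to $\Gamma$ times the density of states of the alternating chain.

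Goorden, Jacquod and Weiss \cite{GJW} treated a chaotic cavity. In the random-matrix regime, where circuit theory \cite{Nazarov} applies, they found $G(\pi)\sim G_T$. At long Ehrenfest times and with ideal mirrors they found a peak independent of $\Gamma$. In their treatment a barrier at the mirrors damps each Andreev loop, so that at fixed mirror transparency $D<1$ the resonant term is of order $\Gamma^2$.

In all these theories a fixed amount of normal reflection makes the peak $O(\Gamma)$ as $\Gamma\to0$. We show that this changes when all normally reflected paths are summed coherently and the mirrors are visited in an irregular order. The simplest case is that of two identical mirrors, each with $N_S$ modes, which are hit independently at random. For every $0<D<1$ we find, in the semiclassical limit,
\begin{equation}
G(\pi)-G(0)\simeq G_0N_S\left[\frac{\ln(1-D)}{\ln\Gamma}\right]^2,\qquad \Gamma\to0 .
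\label{headline}
\end{equation}
Here and below $\simeq$ means that the ratio of the two sides tends to one. The amplitude (\ref{headline}) is proportional to the number of modes and decays more slowly than any power of $\Gamma$. It exceeds Eq.~(\ref{blom}) by a factor of order $1/(\Gamma\ln^2\Gamma)$. The general results are Eqs.~(\ref{count}), (\ref{main}) and (\ref{power}).

\subsection{Resonant levels in terms of a random walk}

At $\phi=\pi$ the two order parameters have opposite signs. Follow a classical trajectory through all its specular reflections. Let a variable $X$ step up by $a=-\frac12\ln(1-D)$ at each collision with the first mirror, and down by $a$ at each collision with the second. The zero-energy solutions along the trajectory turn out to vary as $e^{\pm X}$. Every extremum of $X$ therefore supports a state, and neighbouring states hybridize with an amplitude $e^{-|\Delta X|}$.

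In a ballistic strip the mirrors alternate and $|\Delta X|=a$. The levels then form a band of width $e^{-a}\sim r_N$, which is the origin of Eq.~(\ref{blom}). In a chaotic or diffusive sample $X$ is a random walk, and it has excursions of any height. Extrema separated by $|\Delta X|>\ln(1/\Gamma)$ hybridize by less than the level width, so they remain resonant. There is about one such extremum in every $\ln^2\Gamma/a^2$ steps, which suggests Eq.~(\ref{headline}).

This is the mechanism of the Dyson singularity in one dimension \cite{Dyson,BCGL}. Adagideli, Sheehy and Goldbart \cite{ASG} found it along trajectories in a $d$-wave superconductor with extended impurities. The corresponding laws for the random-field Ising chain are also known \cite{DH,FLM,CGH,Collin}, and we claim no novelty for them. What is new here is their exact connection with the conductance of an interferometer, and the consequences for the giant oscillations. The argument just given is only a guide and is not used in the derivations.

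Section \ref{model} defines the model. In Section \ref{traj} we express the conductance through two solutions on a classical trajectory, for arbitrary barriers and phase. In Section \ref{ising} we show that at $\phi=\pi$ this expression counts domain walls. Section \ref{chaos} treats chaotic and diffusive samples, and Section \ref{concl} discusses the range of validity. The longer proofs are in the Appendix.

\section{Model for an interferometer with imperfect mirrors}\label{model}

The sample is bounded by two mirrors $S_1$ and $S_2$, with phases $0$ and $\phi$, and by two planar junction barriers $A$ and $B$ that lead to the reservoirs. We consider linear response at zero temperature in the Andreev approximation. The normal part is time-reversal symmetric and has no spin-dependent scattering.

The contacts carry $M$ modes in all, of which $N_1$ and $N_2$ belong to the mirrors and $N=N_A+N_B$ to the junctions. Ordinary walls may be counted as further contacts with unit reflection amplitude. The transparency $D$ of a mirror mode and the transparency $\Gamma$ of a junction mode may depend on the mode. We write
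\begin{equation}
1-D=e^{-2a},\qquad 1-\Gamma=e^{-2\kappa},\qquad \tanh\kappa=\epsilon\, b,\qquad \Lambda=\ln(1/\epsilon).
\end{equation}
The function $a$ is bounded and vanishes outside the mirrors. The profile $0\le b\le1$ vanishes outside the junctions, and $0<\epsilon<1$ sets the coupling strength. For uniform junctions $b=1$ there, so that $\epsilon=\Gamma/(2-\Gamma)$ and $\Lambda\simeq\ln(1/\Gamma)$. At the Fermi energy the Andreev and normal reflection amplitudes of a mirror are \cite{BTK}
\begin{equation}
r_A=\frac{D}{2-D}=\tanh a,\qquad r_N=\frac1{\cosh a}.
\end{equation}

Let $u^-$ and $u^+$ be the electron amplitudes that arrive at and leave a contact. Holes run along the electron paths backwards, so we denote their arriving and leaving amplitudes by $v^+$ and $v^-$. At a mirror of phase $\vartheta$,
\begin{equation}
u^+=r_Nu^-+e^{i\vartheta}r_Av^+,\qquad v^-=r_Nv^+-e^{-i\vartheta}r_Au^- .
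\label{mirror}
\end{equation}
At a junction, with electron-hole amplitudes $c^{\rm in}$ and $c^{\rm out}$ in the lead,
\begin{equation}
\binom{u^+}{v^-}=e^{-\kappa}\binom{u^-}{v^+}+\sqrt\Gamma\,c^{\rm in},\qquad
c^{\rm out}=\sqrt\Gamma\binom{u^-}{v^+}-e^{-\kappa}c^{\rm in}.
\label{junction}
\end{equation}
Propagation through the sample is described by a unitary $M\times M$ matrix $V$, into which the reflection phases of the barriers are absorbed. By time-reversal symmetry the matrix for holes is $V^\dagger$, so that
\begin{equation}
u^-=Vu^+,\qquad v^+=V^\dagger v^- .
\label{prop}
\end{equation}

Equations (\ref{mirror})--(\ref{prop}) define the scattering matrix $\hat S$ through $c^{\rm out}=\hat Sc^{\rm in}$. With the superconductors grounded, the conductance matrix is \cite{Lambert}
\begin{equation}
G_{\alpha\beta}=G_0\Big[N_\alpha\delta_{\alpha\beta}-\tfrac12\tr\big(\sigma_z\hat S_{\alpha\beta}\sigma_z\hat S_{\alpha\beta}^\dagger\big)\Big],\qquad \alpha,\beta=A,B,
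\label{lambert}
\end{equation}
where the Pauli matrices act on the electron-hole index. We mainly discuss the conductance $G=\sum_{\alpha\beta}G_{\alpha\beta}$ between the reservoirs and the superconductors, which also covers the case of a single reservoir. Reference \cite{Blom} considers the conductance between the reservoirs with the superconductors floating. This is $G'=(G_{AA}G_{BB}-G_{AB}G_{BA})/G$.

It remains to define the semiclassical limit. Let $x$ be a point of the classical phase space of the contacts, and let $F$ be the map that takes one specular collision to the next. It preserves the normalized Liouville measure $\av{\cdots}$. We assume that $F$ is ergodic and that $\av b>0$. Let $f_i$ be a continuous function of $a$ and $b$ times the indicator of a contact. We regard it both as a function of $x$ and as a diagonal matrix, and put $f_i(t)=V^{-t}f_iV^t$. The semiclassical limit is the limit $M\to\infty$ with
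\begin{equation}
\frac1M\tr\big[V^kf_1(t_1)\cdots f_p(t_p)\big]\to\delta_{k0}\av{f_1(F^{t_1}x)\cdots f_p(F^{t_p}x)}
\label{egorov}
\end{equation}
for all fixed integers $k,t_1,\dots,t_p$. This says that waves follow classical trajectories for any fixed number of collisions, and that periodic orbits have negligible weight. It holds, for example, in the tube picture of Ref.~\cite{Blom}, where $V$ permutes the modes along long trajectories. It excludes diffraction by short-range impurities.

Equation (\ref{egorov}) is the only property of $V$ that we use. Below, $G/M$ always stands for its limit as $M\to\infty$, and this limit is taken before $\epsilon\to0$.

\section{Conductance in terms of classical trajectories}\label{traj}

Appendix \ref{appA} shows that, for every $\phi$, the conductance per mode can be found by solving the scattering problem on one trajectory $x_j=F^jx$ and averaging over $x$. On a trajectory, $V$ is the shift $j\to j+1$. The spinor $\psi=(u,v)^T$ then obeys $\psi^-_{j+1}=\psi_j^+$. In the absence of an incident wave, Eqs.~(\ref{mirror}) and (\ref{junction}) give $\psi_j^+=\hat m_j\psi_j^-$ with
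\begin{equation}
\hat m=\begin{pmatrix}\cosh a&e^{i\vartheta}\sinh a\\ e^{-i\vartheta}\sinh a&\cosh a\end{pmatrix}\ \text{at a mirror},\qquad
\hat m=e^{-\kappa\sigma_z}\ \text{at a junction}.
\label{transfer}
\end{equation}

At a junction we use the midpoint value $(u,v)^T=e^{-\kappa\sigma_z/2}\psi^-$, written without a superscript $\pm$, and we put $\eta=2\sinh\kappa$. The flux $J^\pm=|u^\pm|^2-|v^\pm|^2$ is conserved at the mirrors. At a junction,
\begin{equation}
J^--J^+=\eta\,(|u|^2+|v|^2),\qquad J^-+J^+=2\cosh\kappa\,(|u|^2-|v|^2).
\label{flux}
\end{equation}

There is a solution $\psi^R$ with $J>0$ that decays as $j\to+\infty$, and a solution $\psi^L$ with $J<0$ that decays as $j\to-\infty$ (Appendix \ref{appA}). The ratios $\gamma_R=v^R/u^R$ and $\gamma_L=u^L/v^L$ lie inside the unit circle. Since $\det\hat m=1$, the Wronskian $W=u^Rv^L-v^Ru^L$ is constant, and it is nonzero.

A wave incident at junction $j$ excites a multiple of $\psi^R$ to the right and a multiple of $\psi^L$ to the left. By Eq.~(\ref{junction}), the right solution minus the left one equals $(\sqrt\Gamma,0)^T$ on the $+$ side for an incident electron. For an incident hole it equals $(0,-\sqrt\Gamma)^T$ on the $-$ side. Solving these conditions and using $\Gamma e^{\kappa}=\eta$, we obtain
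\begin{equation}
\hat S_{kj}=\frac{\sqrt{\eta_k\eta_j}}{W}\binom{u^R_k}{v^R_k}\big(v^L_j,\;u^L_j\big)\quad(k>j),\qquad
\hat S_{jj}=-e^{-\kappa_j}+\frac{\eta_j}{W}\begin{pmatrix}u^L_jv^R_j&u^L_ju^R_j\\ v^L_jv^R_j&u^L_jv^R_j\end{pmatrix}.
\label{ampl}
\end{equation}
For $k<j$ the labels $R$ and $L$ are interchanged in the column and the row of the first expression.

Define the positive quantities $P^R=|u^R|^2-|v^R|^2$ and $P^L=|v^L|^2-|u^L|^2$, together with
\begin{equation}
q_{jk}=q_{kj}=\frac{P^L_jP^R_k}{|W|^2}\quad(j\le k),\qquad
\nu_j=\mathrm{Re}\,\frac{1+\gamma_R\gamma_L}{1-\gamma_R\gamma_L}\bigg|_j .
\end{equation}
Equation (\ref{ampl}) then gives
\begin{equation}
\delta_{kj}-\tfrac12\tr\big(\sigma_z\hat S_{kj}\sigma_z\hat S_{kj}^\dagger\big)=\delta_{kj}\,\nu_j\sinh2\kappa_j-\tfrac12\eta_j\eta_kq_{jk}.
\label{gkj}
\end{equation}
For $k\ne j$ this is immediate, because $\hat S_{kj}$ has rank one. For $k=j$ put $z=u^Lv^R/W$. Then $u^Rv^L/W=1+z$ and $\nu=1+2\,\mathrm{Re}\,z$, and half the trace equals
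\[
|\eta z-e^{-\kappa}|^2+\tfrac12\eta^2\big(q_{jj}-|1+z|^2-|z|^2\big)=1-\nu\sinh2\kappa+\tfrac12\eta^2q_{jj}.
\]

The last term of Eq.~(\ref{gkj}) is nonlocal, but flux conservation keeps it small. By Eq.~(\ref{flux}), $\eta_kP^R_k$ is at most the flux that $\psi^R$ loses at junction $k$. Summing over the junctions to the right of $j$ gives
\[
\tfrac12\eta_jP^R_j+\sum_{k>j}\eta_kP^R_k\le\tfrac12(J_j^-+J_j^+)=P^R_j\cosh\kappa_j ,
\]
and the same inequality holds for $\psi^L$ on the left. Moreover
\[
q_{jj}=\frac{(1-|\gamma_R|^2)(1-|\gamma_L|^2)}{|1-\gamma_R\gamma_L|^2}=1-\frac{|\gamma_R-\gamma_L^*|^2}{|1-\gamma_R\gamma_L|^2}\le1 .
\]
It follows that
\begin{equation}
0\le\tfrac12\eta_j\sum_k\eta_kq_{jk}\le\eta_j\cosh\kappa_j=\sinh2\kappa_j .
\label{small}
\end{equation}

We now introduce
\begin{equation}
G_T=G_0M\av{\sinh2\kappa}.
\end{equation}
For weak coupling this is the normal tunnel conductance $G_0\sum_n\Gamma_n$ of the junction barriers. Summing Eq.~(\ref{gkj}) over $k$ and averaging over trajectories, we obtain
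\begin{equation}
G_0M\av{\nu\sinh2\kappa}-G_T\le G(\phi)\le G_0M\av{\nu\sinh2\kappa}.
\label{local}
\end{equation}
This holds for any phase, any barriers and any ergodic classical dynamics.

Only the nonlocal term contributes to $G_{AB}$. Since $q_{jk}$ is symmetric and the measure is invariant, $G_{AB}=G_{BA}$. Applying Eq.~(\ref{small}) to the less conducting junction gives $0\le-G_{AB}\le G_T/2$. For equivalent junctions, $G_{AA}=G_{BB}$, we have $G'=G/4-G_{AB}$, and hence
\begin{equation}
G/4\le G'\le G/4+G_T/2 .
\label{twoterm}
\end{equation}
Every giant peak found below in $G$ therefore appears in $G'$ with one quarter of the height.

Away from resonance the conductance is small. Take $0\le\phi<\pi$, and let $\sigma_\theta$ be the Hermitian matrix with upper right element $e^{i\theta}$ and zero diagonal. The form $\psi^\dagger\sigma_\theta\psi$ is unchanged at a junction. At a mirror,
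\[
\hat m\sigma_\theta\hat m-\sigma_\theta=2\sinh a\,\cos(\theta-\vartheta)\,\hat m ,
\]
and $\hat m$ is positive. The form is thus nondecreasing along the trajectory for all $\phi-\pi/2\le\theta\le\pi/2$. For these $\theta$ it must be nonpositive on $\psi^R$ and nonnegative on $\psi^L$. This requires $-\phi\le\arg(-\gamma_R)\le0$ and $0\le\arg\gamma_L\le\phi$. Writing $-\gamma_R\gamma_L=re^{i\chi}$, we have $|\chi|\le\phi$ and $\nu=(1-r^2)/(1+r^2+2r\cos\chi)$. Maximizing over $r$ and $\chi$ gives
\begin{equation}
G(\phi)\le G_T\quad(|\phi|\le\pi/2),\qquad G(\phi)\le\frac{G_T}{|\sin\phi|}\quad(\pi/2\le|\phi|<\pi),
\label{off}
\end{equation}
where negative $\phi$ follows by complex conjugation. In particular, the oscillation amplitude $G(\pi)-G(0)$ differs from $G(\pi)$ by at most $G_T$.

\section{Resonant conductance as a number of domain walls}\label{ising}

At $\phi=\pi$ the transfer matrix of a mirror is $e^{\xi\sigma_x}$, where $\xi=a$ on $S_1$ and $\xi=-a$ on $S_2$. We set $\xi=0$ elsewhere and define the walk
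\begin{equation}
X_n=\xi_1+\dots+\xi_n .
\end{equation}

Consider the finite chain $1\le j\le n$, with $\psi^L=(0,1)^T$ at its left end and $\psi^R=(1,0)^T$ at its right end. Its Wronskian is $W_n=(\hat m_n\cdots\hat m_1)_{22}$. A change $d\kappa_j$ changes $\psi^L$ at the midpoint by $(-u^L,v^L)^Td\kappa_j$, so that
\begin{equation}
\frac{\partial\ln W_n}{\partial\kappa_j}=\frac{u^Rv^L+v^Ru^L}{W_n}\bigg|_j=\nu_j^{(n)} .
\label{deriv}
\end{equation}

In the basis $|s\rangle=(s,1)^T/\sqrt2$, $s=\pm1$, we have $\sigma_x|s\rangle=s|s\rangle$ and $-\sigma_z|s\rangle=|{-s}\rangle$. A mirror therefore multiplies $|s\rangle$ by $e^{\xi s}$, while a junction flips $s$ with relative weight $\tanh\kappa=\epsilon b$. Hence $W_n=\frac12Z_n\prod_j\cosh\kappa_j$, where
\begin{equation}
Z_n=\sum_{s_0,\dots,s_n}\exp\Big(\sum_{j=1}^n\xi_js_j\Big)\prod_{j:\,s_j\ne s_{j-1}}\epsilon\, b_j .
\label{Z}
\end{equation}
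This is the partition function of an Ising chain. The mirrors supply the field, and domain walls can sit only at the junctions.

Let $w_j^{(n)}$ be the probability of a wall at $j$. Equation (\ref{deriv}) becomes
\begin{equation}
\nu_j^{(n)}\sinh2\kappa_j=2w_j^{(n)}+2\sinh^2\kappa_j .
\end{equation}
As both ends of the chain recede, $\nu_j^{(n)}\to\nu_j$ (Appendix \ref{appA}), so $w_j^{(n)}$ has a limit $w_j$. Denote the density of walls by $\rho=\av w$. Since $0\le2\sinh^2\kappa\le\sinh2\kappa$, Eq.~(\ref{local}) yields
\begin{equation}
\Big|\,G(\pi)-\frac{4e^2}{h}M\rho\,\Big|\le G_T .
\label{count}
\end{equation}
Each domain wall contributes the conductance of one channel with perfect Andreev reflection. No expansion in $r_N$ or $\Gamma$ has been made.

The density $\rho$ follows from the free energy $f=\lim f_n$, where $f_n=\av{\ln Z_n}/n$. The limit exists because $Z_n$ is submultiplicative. Each $f_n$ is convex in $\Lambda$, and $-\partial f_n/\partial\Lambda=n^{-1}\sum_j\langle w_j^{(n)}\rangle$ tends to $\rho$ by bounded convergence. Thus $\rho$ is nonincreasing in $\Lambda$, and
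\begin{equation}
f(\Lambda_1)-f(\Lambda_2)=\int_{\Lambda_1}^{\Lambda_2}\rho\,d\Lambda .
\label{frho}
\end{equation}

As a check, consider a ballistic sample with identical mirrors, in which the sequence ($S_1$, junction, $S_2$, junction) repeats. The transfer matrix of one period has half-trace $1+2\sinh^2\kappa\cosh^2a$. Its largest eigenvalue is $e^{2y}$, with $\sinh y=\sinh\kappa\cosh a$. By Eq.~(\ref{deriv}), the mean of $\nu$ over the junctions is
\[
\frac{\partial y}{\partial\kappa}=\frac{\cosh\kappa}{\sqrt{r_N^2+\sinh^2\kappa}} .
\]
For small $\Gamma$ and $r_N$, Eq.~(\ref{local}) then gives $G(\pi)\simeq G_0N\Gamma/\sqrt{r_N^2+\Gamma^2/4}$, which has the form of Eq.~(\ref{blom}). The restriction $r_N\lesssim\Gamma$ is thus a property of the strictly alternating sequence.

\section{Giant oscillations in a chaotic or diffusive sample}\label{chaos}

The behaviour of $\rho$ is controlled by the drift $\mu=\av\xi$ of the walk. The Liouville measure weights all modes equally, so the drift depends only on the two interfaces:
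\begin{equation}
M\mu=\frac12\ln\frac{\prod_{n\in S_2}(1-D_n)}{\prod_{n\in S_1}(1-D_n)} .
\label{balance}
\end{equation}
We call the mirrors balanced if $\mu=0$. Identical mirrors are balanced, whatever the shape of the sample. A more opaque mirror can also be balanced by making it wider.

\subsection{Balanced and nearly balanced mirrors}

We write $\xi=\xi^0+\mu d$, where $\xi^0$ and $d$ are fixed bounded functions supported on the mirrors, with $\av{\xi^0}=0$ and $\av d=1$. By a chaotic or diffusive sample we mean one in which the walk $X_n^0=\xi^0_1+\dots+\xi_n^0$ has two properties:
\begin{enumerate}
\item[(i)] the linearly interpolated path $X^0_{nt}/\sqrt n$ converges in distribution to a Brownian motion with variance $\sigma^2t$, where $\sigma>0$;
\item[(ii)] $\av{(X_n^0)^4}\le Cn^2$ for some constant $C$.
\end{enumerate}
Both hold when the collisions form a finite, irreducible and aperiodic Markov chain with $\sigma>0$. They are also the statistical properties characteristic of strongly chaotic billiards \cite{CM}. Successive collisions need not be independent.

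Let $\Lambda\to\infty$ with $\mu\Lambda\to\zeta$, where $\zeta$ is finite. In Appendix \ref{appB} we prove that for every $\theta>0$
\begin{equation}
\Lambda f(\theta\Lambda)\to\zeta\coth(\zeta\theta/\sigma^2),
\label{flimit}
\end{equation}
where the right side means $\sigma^2/\theta$ if $\zeta=0$. The left side is convex in $\theta$ and the limit is differentiable. The derivatives therefore converge as well, and Eq.~(\ref{frho}) gives
\[
\Lambda^2\rho\to\frac{\zeta^2/\sigma^2}{\sinh^2(\zeta/\sigma^2)} .
\]
In comparison $G_T/G_0M=O(e^{-\Lambda})$ is negligible. Equations (\ref{off}) and (\ref{count}) now give our main result,
\begin{equation}
G(\pi)-G(0)\simeq\frac{4e^2}{h}\,M\,\frac{\mu^2/\sigma^2}{\sinh^2(\mu\Lambda/\sigma^2)} .
\label{main}
\end{equation}
For balanced mirrors it reduces to
\begin{equation}
G(\pi)-G(0)\simeq\frac{4e^2}{h}\,\frac{M\sigma^2}{\Lambda^2}.
\label{balanced}
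\end{equation}
The classical dynamics enters only through the variance $\sigma^2$. The width and the profile of the junctions drop out at this order. By Eq.~(\ref{off}), the peak is confined to $|\phi-\pi|\lesssim\Gamma\ln^2\Gamma$. The tolerated imbalance between the mirrors is $|\mu|\sim\sigma^2/\ln(1/\Gamma)$, whereas a ballistic sample tolerates a difference of order $\Gamma$ \cite{Blom}.

For independent collisions with uniform balanced mirrors, $M\sigma^2=N_1a_1^2+N_2a_2^2$. Setting $N_1=N_2=N_S$ and $a_1=a_2=-\frac12\ln(1-D)$ gives Eq.~(\ref{headline}). For good mirrors $a\approx\ln(2/r_N)$, so the factor $\Gamma/r_N$ of Eq.~(\ref{blom}) is replaced by one of order $(\ln r_N/\ln\Gamma)^2$.

In a long diffusive sample a trajectory returns to the same mirror many times before it reaches the other. A simple model takes the successive mirror labels to be a Markov chain that switches with probability $p$, the mean transmission probability between the mirrors. Their correlation after $k$ mirror collisions is $(1-2p)^k$, and hence $M\sigma^2=2N_Sa^2(1-p)/p$. In this model Eq.~(\ref{headline}) is multiplied by $(1-p)/p$. Repeated reflections at the same mirror, which were omitted in Ref.~\cite{KGSJ}, are what keeps the levels at resonance.

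\subsection{Non-equivalent mirrors}

Now let the imbalance be fixed, with $\mu>0$. We take the collisions to form a finite, irreducible and aperiodic Markov chain with transition matrix $P(x,y)$. Let $R(\theta)$ be the largest eigenvalue of the matrix $P(x,y)e^{-2\theta\xi(y)}$. The function $\ln R$ is convex and vanishes at $\theta=0$, where its slope is $-2\mu$. Denote its positive root by $\alpha$, and put $\alpha=\infty$ if there is none.

Appendix \ref{appC} shows that $\rho=\epsilon^{2\alpha+o(1)}$ if $\alpha\le1$, and that $\rho=o(\epsilon)$ whenever $\alpha>1/2$. Together with Eqs.~(\ref{off}) and (\ref{count}), this gives
\begin{equation}
G(\pi)-G(0)=G_0M\,\epsilon^{2\alpha+o(1)}\quad(\alpha<1/2),\qquad G(\pi)=O(G_T)\quad(\alpha>1/2).
\label{power}
\end{equation}
The ratio $G(\pi)/G_T$ thus diverges as $\Gamma\to0$ over a finite range of imbalance, and $\alpha=1/2$ is the boundary of this range.

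For independent collisions the exponent is the positive root of
\begin{equation}
N_1(1-D_1)^{\alpha}+N_2(1-D_2)^{-\alpha}=N_1+N_2 .
\end{equation}
The condition $\alpha<1/2$ then reads
\begin{equation}
N_1\sqrt{1-D_1}+\frac{N_2}{\sqrt{1-D_2}}>N_1+N_2 .
\end{equation}
For mirrors of equal width it is met by every pair of transparencies with $3/4\le D_2<D_1<1$.

\section{Conclusions}\label{concl}

We have summed all normal and Andreev reflections in a semiclassical Andreev interferometer. Up to the tunnel conductance of the junctions, the conductance at $\phi=\pi$ counts the domain walls of an Ising chain whose field records the order in which a trajectory meets the mirrors. An alternating order reproduces the result of Blom {\em et al.} \cite{Blom}, in which normal reflection makes the peak linear in $\Gamma$. An irregular order with balanced mirrors leaves a peak proportional to $1/\ln^2\Gamma$, for Schottky barriers of any strength. Unbalanced mirrors give a power law, which still exceeds the tunnel conductance by a diverging factor when $\alpha<1/2$. Smooth disorder or chaos therefore protects the giant oscillations against normal reflection.

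These results assume zero temperature, specular interfaces, and the order of limits stated in Section \ref{model}. We have taken Eq.~(\ref{egorov}) and properties (i) and (ii) as the definition of the class of samples, and have not derived them for a particular geometry. We have bounded the width of the peak but have not calculated its shape.

We have also not estimated the corrections at finite Fermi wavelength. The resonant states are spaced by about $\Lambda^2/\sigma^2$ collisions, so we expect Eq.~(\ref{balanced}) to require an Ehrenfest time longer than the corresponding flight time. This favours large samples with smooth disorder and fairly good mirrors. When short-range scattering dominates, the circuit-theory result $G(\pi)\sim G_T$ should apply instead \cite{GJW}. In an experiment with tunable junctions, the regime described here would appear as a logarithmic rather than a linear dependence of the peak height on $\Gamma$.

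\appendix

\section{Reduction to classical trajectories}\label{appA}

{\em Solutions on one trajectory.} Fix $b_0>0$ such that the set $b\ge b_0$ has positive measure, and call a site with $b_j\ge b_0$ open. By the ergodic theorem the open sites have positive density in both directions, and the gap between them near site $j$ is $o(|j|)$.

Consider the ratio $\gamma=v/u$. A step to the left across a mirror maps the unit disc onto itself and preserves hyperbolic distance. A step to the left across a junction multiplies $\gamma$ by $e^{-2\kappa}$, which contracts hyperbolic distance by at least this factor. The images of the closed unit disc, transported from site $n$ to a fixed site, are therefore nested and shrink to a point as $n\to\infty$. This point is $\gamma_R$. It does not depend on the boundary condition within the disc at the far end. The same argument gives $\gamma_L$, and hence $\nu_j^{(n)}\to\nu_j$.

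The solution $\psi^R$ has $J>0$, and $J^+\le e^{-2\kappa}J^-$ at each junction, so its flux decays exponentially. At open sites the flux bounds the amplitude through Eq.~(\ref{flux}). Between open sites the amplitude can grow only by $e^{o(j)}$. Thus $\psi^R$ decays exponentially, and so does $\psi^L$ in the other direction.

No nonzero homogeneous solution is square summable on the whole chain. Its flux would be monotonic and would vanish at both ends, so it would be constant. By Eq.~(\ref{flux}) the solution would then vanish at a junction, and hence everywhere.

{\em The limit $M\to\infty$.} Write Eqs.~(\ref{mirror}) and (\ref{junction}) as $(u^+,v^-)^T={\cal R}y+\sqrt\Gamma\,c^{\rm in}$, where $y=(u^-,v^+)^T$ and $1-{\cal R}^\dagger{\cal R}=\Gamma$. With ${\cal V}=\mathrm{diag}(V,V^\dagger)$, define on the junction modes
\begin{equation}
\hat S_\delta=-e^{-\kappa}+\sqrt\Gamma\,{\cal A}_\delta^{-1}\sqrt\Gamma,\qquad {\cal A}_\delta=(1+\delta){\cal V}^\dagger-{\cal R}.
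\end{equation}
For $\delta>0$ this describes an absorbing sample, so $\|\hat S_\delta\|\le1$. The physical matrix is $\hat S=\lim_{\delta\to0}\hat S_\delta$.

At fixed $\delta>0$ the geometric series for ${\cal A}_\delta^{-1}$ converges in norm, uniformly in $M$. By Eq.~(\ref{egorov}), the normalized trace of each product of $V$, $V^\dagger$ and contact matrices tends to the average diagonal element of the same product on a trajectory. The conductance per mode of the absorbing sample therefore tends to its trajectory value. It remains to remove $\delta$ on both sides.

For the finite sample, let $n_\tau$ be the number of singular values of ${\cal A}_0$ below $\tau$. Raising them to $\tau$ changes ${\cal A}_0$ by a matrix of rank $n_\tau$. For $\delta\le\tau/2$ the modified ${\cal A}_\delta$ has an inverse of norm at most $2/\tau$. Hence $\hat S-\hat S_\delta$ has all but $2n_\tau$ of its singular values below $4\delta/\tau^2$. None of them exceeds $2$, so
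\begin{equation}
\frac1M\tr(\hat S-\hat S_\delta)^\dagger(\hat S-\hat S_\delta)\le\frac{8n_\tau}{M}+\frac{32\delta^2}{\tau^4}.
\label{rank}
\end{equation}
By Eq.~(\ref{egorov}) the spectral distribution of ${\cal A}_0^\dagger{\cal A}_0$ converges to the averaged spectral measure on a trajectory. That measure has no atom at zero, because there is no square-summable homogeneous solution. Thus $\limsup_Mn_\tau/M\to0$ as $\tau\to0$. The right side of Eq.~(\ref{rank}) vanishes when we take $M\to\infty$, then $\delta\to0$, and then $\tau\to0$. By the Cauchy--Schwarz inequality, so does the effect of $\delta$ on $G_{\alpha\beta}/M$.

On a trajectory, let $y$ be the square-summable solution for a unit incident wave that was constructed in Section \ref{traj}. Absorption changes the outgoing wave by $-\delta\sqrt\Gamma\,y'$, where $y'={\cal A}_\delta^{-1}{\cal V}^\dagger y$. From $\|y\|\ge(1+\delta)\|y'\|-\|{\cal R}y'\|$ we get both $\|y'\|\le\|y\|/\delta$ and $\|y'\|-\|{\cal R}y'\|\le\|y\|$. Therefore
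\[
\delta^2\|\sqrt\Gamma y'\|^2=\delta^2\big(\|y'\|^2-\|{\cal R}y'\|^2\big)\le2\delta\|y\|^2\to0 .
\]
The outgoing waves have norm at most one, so the limit may be taken inside the average. This proves the reduction for all $\phi$, including $\phi=\pi$.

\section{Free energy for nearly balanced mirrors}\label{appB}

For independent fields with $\zeta=0$, Eq.~(\ref{flimit}) is proved in Ref.~\cite{Collin}. The Brownian model is treated in Refs.~\cite{FLM,CGH}. We need the statement for the correlated fields of Section \ref{chaos}, and prove it by the usual comparison with the ground state.

For a continuous path $Y$ on a finite interval and for $c>0$, define
\begin{equation}
{\cal E}_c[Y]=\sup_s\Big(\int s\,dY-c\,k[s]\Big),
\end{equation}
where $s(t)=\pm1$ has a finite number $k[s]$ of jumps. By uniform continuity this is finite. It is convex, and hence continuous, in $c$. If $\sup|Y-Y'|\le\omega<c/2$, then
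\[
{\cal E}_{c+2\omega}[Y]-2\omega\le{\cal E}_c[Y']\le{\cal E}_{c-2\omega}[Y]+2\omega ,
\]
so ${\cal E}$ is jointly continuous in $c$ and $Y$.

{\em Brownian paths.} Let $Y=\sigma B_t+\zeta t$ on $[0,K]$, where $B_t$ is standard Brownian motion. Then
\begin{equation}
\lim_{K\to\infty}K^{-1}\av{{\cal E}_\theta[Y]}=\zeta\coth(\zeta\theta/\sigma^2).
\label{brown}
\end{equation}
This is the known growth rate of the truncated variation \cite{LM}, and it can be derived as follows. Let $E_\pm(t)$ be the optimum on $[0,t]$ with $s(t)=\pm1$. The functions $l_\pm=(E_\pm\mp Y)/2$ are nondecreasing, and each grows only when $E_\pm=E_\mp-\theta$. Hence $(E_+-E_-)/2=Y+l_+-l_-$ is Brownian motion reflected at $\pm\theta/2$. Its stationary density is $p(y)\propto e^{2\zeta y/\sigma^2}$. The sum $(E_++E_-)/2=l_++l_-$ differs from ${\cal E}_\theta$ by at most $\theta/2$. It grows at the mean rate $\frac12\sigma^2[p(-\theta/2)+p(\theta/2)]$, which is the right side of Eq.~(\ref{brown}).

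{\em Convergence of the walk.} Take $n=\lfloor K\Lambda^2\rfloor$ and interpolate $X$ linearly. By (i) and the ergodic theorem for $d$, the path $X_{\Lambda^2t}/\Lambda$ converges in distribution to $Y$. If $c/\Lambda\to\theta$ in probability, it follows that ${\cal E}_c[X]/\Lambda\to{\cal E}_\theta[Y]$ in distribution.

For nonrandom $c$ the means converge too. The optimal jumps lie at integer times, and $|z|-c\le|z|^3/c^2$. Therefore
\[
0\le{\cal E}_c[X]\le c+\frac{U}{c^2}+n|\mu|\sup|d|,\qquad U=\max\sum_i|X^0_{t_{i+1}}-X^0_{t_i}|^3,
\]
where the maximum is over partitions of $[0,n]$ at integer times. Each interval of a partition is a disjoint union of dyadic blocks, with at most two of each length $2^l$. Minkowski's inequality gives
\[
U^{1/3}\le2\sum_{2^l\le n}\Big(\sum_{|I|=2^l}|\Delta X^0_I|^3\Big)^{1/3},
\]
where $\Delta X^0_I$ is the increment over the dyadic block $I\subset[0,n]$. By (ii), the $L^4$ norm of the $l$-th term is at most a constant times $n^{1/3}2^{l/6}$. Summing over $l$ gives $\langle U^{4/3}\rangle=O(n^2)$. Thus ${\cal E}_c[X]/\Lambda$ is bounded in $L^{4/3}$, and so it is uniformly integrable.

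{\em Upper bound.} Set $\epsilon=e^{-\theta\Lambda}$ in Eq.~(\ref{Z}). A configuration with $k$ walls has weight at most $n^{-k}\exp{\cal E}_{\theta\Lambda-\ln n}[X]$. Summing over configurations,
\[
Z_n\le2(1+1/n)^n\exp{\cal E}_{\theta\Lambda-\ln n}[X].
\]
Submultiplicativity gives $f\le f_n$. Since $\ln n=o(\Lambda)$, we obtain
\begin{equation}
\limsup\Lambda f(\theta\Lambda)\le K^{-1}\av{{\cal E}_\theta[Y]}.
\label{upper}
\end{equation}

{\em Lower bound.} Let $Z_n^+$ be the sum (\ref{Z}) restricted to $s_0=s_n=1$. Joining such blocks end to end shows that
\begin{equation}
f\ge\av{\ln Z_n^+}/n,\qquad \ln Z_n^+\ge X_n .
\label{super}
\end{equation}
Take any $s(t)$, and add at most two jumps at the ends so that it starts and finishes at $+1$. In terms of its jump times, $\int s\,dX=X_n+2\sum_i(-1)^{i-1}X_{t_i}$.

Now move each jump to the nearest open site. This preserves their order. Jumps that meet cancel in pairs, which only raises the weight. Let $\omega$ be the largest change of $X$ over a distance equal to the longest stretch without an open site in $[0,n]$. That stretch is $o(n)$, so $\omega/\Lambda\to0$ in probability. With probability tending to one an open site exists, and then
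\[
\ln Z_n^+\ge{\cal E}_c[X]-2c,\qquad c=\theta\Lambda+2\omega+\ln(1/b_0).
\]
The lower bound $X_n/\Lambda$ on $\Lambda^{-1}\ln Z_n^+$ is uniformly integrable by (ii). Fatou's lemma therefore gives
\begin{equation}
\liminf\Lambda f(\theta\Lambda)\ge K^{-1}\big(\av{{\cal E}_\theta[Y]}-2\theta\big).
\label{lower}
\end{equation}
Letting $K\to\infty$ in Eqs.~(\ref{upper}) and (\ref{lower}), and using Eq.~(\ref{brown}), proves Eq.~(\ref{flimit}).

\section{Power law for non-equivalent mirrors}\label{appC}

The exponent derived here is that of Derrida and Hilhorst \cite{DH}. A sharper result for independent fields is given in Ref.~\cite{GGG}.

{\em Upper bound.} A wall at site $0$ is one end of a domain of negative spins. Reversing this domain maps the configurations injectively, for each position of its other end, and removes two walls. Domains that reach an end of the chain have vanishing probability in the limit, because $X_n/n\to\mu>0$. Extending the walk to negative times with $X_0=0$, we therefore have
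\[
w_0\le\min\Big\{1,\;\epsilon^2\sum_{k>0}\big(e^{-2X_k}+e^{2X_{-k}}\big)\Big\}.
\]
For $0<\theta\le1$ and $z_i\ge0$, $\min\{1,\sum_iz_i\}\le\sum_iz_i^\theta$. Also $\av{e^{-2\theta X_k}}=\av{e^{2\theta X_{-k}}}=O(R(\theta)^k)$, and $R(\theta)<1$ for $0<\theta<\alpha$. Hence
\begin{equation}
\rho\le C_\theta\,\epsilon^{2\theta}\qquad(0<\theta<\alpha,\ \theta\le1).
\label{peierls}
\end{equation}
In particular $\rho=o(\epsilon)$ if $\alpha>1/2$.

{\em Lower bound for $\alpha\le1$.} Let $g$ be the positive right eigenvector belonging to $R(\alpha)=1$. Define the tilted transition matrix
\[
\tilde P(x,y)=P(x,y)e^{-2\alpha\xi(y)}g(y)/g(x).
\]
Under $\tilde P$ the walk has drift $-\tilde\mu$, where $\tilde\mu=\frac12(\ln R)'(\alpha)>0$ by convexity.

Fix a junction state $x_*$ with $b>0$ and a small $\delta>0$, and take $n=\lceil(1+\delta)\Lambda/\tilde\mu\rceil$. Consider the event
\[
x_1=x_n=x_*,\qquad -(1+2\delta)\Lambda\le X_n\le-(1+\delta/2)\Lambda .
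\]
For the tilted chain started at $x_*$, its probability tends to a positive constant. Each of its paths has an original probability equal to the tilted one times $e^{2\alpha X_n}$. Its original probability is therefore at least a constant times $e^{-2\alpha(1+2\delta)\Lambda}$.

On this event, for large $\Lambda$, the configuration with walls at $1$ and $n$ outweighs the uniform one. Hence $\ln Z_n^+\ge X_n+\ln2$ there, and Eq.~(\ref{super}) gives
\begin{equation}
f(\Lambda)-\mu\ge c\,\Lambda^{-1}e^{-2\alpha(1+2\delta)\Lambda}
\label{flow}
\end{equation}
with a constant $c>0$.

As $\Lambda\to\infty$ we have $f\to\mu$. Indeed $\mu\le f\le f_n$, and $f_n$ tends to $\av{\ln(2\cosh X_n)}/n$, which approaches $\mu$ for large $n$. Equations (\ref{frho}) and (\ref{peierls}), with the monotonicity of $\rho$, then give
\[
f(\Lambda)-\mu=\int_\Lambda^\infty\rho\,d\Lambda'\le\Lambda\rho(\Lambda)+\frac{C_\theta}{2\theta}e^{-4\theta\Lambda}.
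\]
For $\theta$ close to $\alpha$ and small $\delta$, the last term is negligible compared with Eq.~(\ref{flow}). Since $\delta$ is arbitrary, $\rho\ge\epsilon^{2\alpha+o(1)}$. Together with Eq.~(\ref{peierls}) this proves $\rho=\epsilon^{2\alpha+o(1)}$.

\begin{thebibliography}{99}
\bibitem{Andreev} A. F. Andreev, Sov. Phys. JETP {\bf 19}, 1228 (1964).
\bibitem{KZSJ} A. Kadigrobov, A. Zagoskin, R. I. Shekhter, and M. Jonson, Phys. Rev. B {\bf 52}, R8662 (1995).
\bibitem{Blom} H. A. Blom, A. Kadigrobov, A. M. Zagoskin, R. I. Shekhter, and M. Jonson, Phys. Rev. B {\bf 57}, 9995 (1998); cond-mat/9706246.
\bibitem{KGSJ} A. Kadigrobov, L. Y. Gorelik, R. I. Shekhter, and M. Jonson, {\em Resonant tunneling through Andreev levels}, cond-mat/9811212.
\bibitem{GJW} M. C. Goorden, Ph. Jacquod, and J. Weiss, {\em Macroscopic resonant tunneling through Andreev interferometers}, arXiv:0712.2252, in particular Eqs.~(13), (15), (31) and (32); see also arXiv:0710.4313.
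\bibitem{Nazarov} Yu. V. Nazarov, Phys. Rev. Lett. {\bf 73}, 1420 (1994).
\bibitem{Dyson} F. J. Dyson, Phys. Rev. {\bf 92}, 1331 (1953).
\bibitem{BCGL} J.-P. Bouchaud, A. Comtet, A. Georges, and P. Le Doussal, Ann. Phys. (N.Y.) {\bf 201}, 285 (1990).
\bibitem{ASG} \.I. Adagideli, D. E. Sheehy, and P. M. Goldbart, {\em Density of states in $d$-wave superconductors disordered by extended impurities}, cond-mat/0201339.
\bibitem{DH} B. Derrida and H. J. Hilhorst, J. Phys. A {\bf 16}, 2641 (1983).
\bibitem{FLM} D. S. Fisher, P. Le Doussal, and C. Monthus, Phys. Rev. E {\bf 64}, 066107 (2001).
\bibitem{CGH} O. Collin, G. Giacomin, and Y. Hu, arXiv:2305.12413 and arXiv:2401.03927.
\bibitem{Collin} O. Collin, {\em On the large interaction asymptotics of the free energy density of the Ising chain with disordered centered external field}, arXiv:2403.19626.
\bibitem{BTK} G. E. Blonder, M. Tinkham, and T. M. Klapwijk, Phys. Rev. B {\bf 25}, 4515 (1982).
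\bibitem{Lambert} C. J. Lambert, J. Phys.: Condens. Matter {\bf 3}, 6579 (1991).
\bibitem{CM} N. Chernov and R. Markarian, {\em Chaotic Billiards} (American Mathematical Society, Providence, 2006).
\bibitem{LM} R. M. {\L}ochowski and P. Mi{\l}o\'s, {\em On truncated variation, upward truncated variation and downward truncated variation for diffusions}, arXiv:1109.0043.
\bibitem{GGG} G. Genovese, G. Giacomin, and R. L. Greenblatt, Commun. Math. Phys. {\bf 351}, 923 (2017).
\end{thebibliography}

\end{document}
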